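\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\vpsi}{\boldsymbol\psi}
\newcommand{\veta}{\boldsymbol\eta}
\newcommand{\vchi}{\boldsymbol\chi}
\newcommand{\vLam}{\boldsymbol\Lambda}
\newcommand{\vlam}{\boldsymbol\lambda}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
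\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Va}{\mathcal V_{\al}}
\newcommand{\dG}{\,\mathrm d\Gamma}

\title{Multi-component phase separation on a spherical biomembrane:\\ a short proof of well-posedness, strict separation\\ and convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Caetano, Elliott, Grasselli and Poiatti coupled a multi-component Cahn--Hilliard system with singular potential to the small deformations of a spherical membrane. They proved well-posedness, instantaneous regularisation, strict separation from the pure phases and convergence to a single equilibrium. We give a short proof of all these results under the same assumptions. The singular potential is treated once, in a stationary variational inequality, and is never regularised. Strict separation follows by integrating over one small disc. For the convergence we observe that the energy becomes strongly convex when a quadratic term of finite rank is added. This gives a {\L}ojasiewicz--Simon inequality that also holds at states which are not separated from the pure phases.
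\end{abstract}

\section{Introduction}
\subsection{The model}
Let $\Gamma\subset\R^3$ be the sphere of radius $R$, with unit normal $(\nu_1,\nu_2,\nu_3)$, surface gradient $\nabla$ and Laplace--Beltrami operator $\Delta$. The model of \cite{CEGP}, which builds on the binary one of \cite{EH}, has two unknowns. The vector $\vphi=(\varphi_1,\dots,\varphi_N)$ lists the concentrations of $N\ge2$ lipids and has a fixed mean $\al$. The function $u$ is the normal displacement of the membrane. With
\[
D=\Delta+\frac2{R^2},\qquad B=D(\kappa\Delta-\sigma),\qquad
\bg(\vphi,u)=\bP\Big(\kappa(Du+\vLam\cdot\vphi)\vLam-\frac b\varepsilon A\vphi\Big),
\]
the equations are
\begin{equation}\label{MAIN}
\begin{aligned}
\partial_t\vphi&=\nabla\cdot(\bL\nabla\bw),\\
\bw&=-b\varepsilon\Delta\vphi+\frac b\varepsilon\bP\vpsi'(\vphi)+\bg(\vphi,u),\\
\beta\partial_tu&=-Bu-\kappa D\big(\vLam\cdot(\vphi-\al)\big).
\end{aligned}
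\end{equation}
Here $b,\varepsilon,\kappa,\beta>0$, $\sigma\ge0$, $\vLam\in\R^N$, $A$ is a symmetric matrix and $\bL$ is a constant mobility matrix. The map $\bP$ is the orthogonal projection of $\R^N$ onto $T\Sigma=\{\veta:\sum_i\eta_i=0\}$. Finally, $\vpsi'(\vphi)=(\psi'(\varphi_i))_{i=1}^N$, where $\psi$ is a singular entropy density such as $s\ln s$.

The energy of a state $z=(\vphi,u)$ is
\begin{equation}\label{energy}
\cE(z)=\frac12a(z,z)+S(\vphi),\qquad S(\vphi)=\frac b\varepsilon\sum_{i=1}^N\int_\Gamma\psi(\varphi_i)\dG,
\end{equation}
where $a$ is the symmetric bilinear form with
\[
a(z,z)=\int_\Gamma b\varepsilon|\nabla\vphi|^2+Du\,(\kappa\Delta u-\sigma u)+2\kappa(\vLam\cdot\vphi)Du+\kappa(\vLam\cdot\vphi)^2-\frac b\varepsilon A\vphi\cdot\vphi\dG .
\]

\subsection{Contribution and outline of paper}
We reprove the three main results of \cite{CEGP}, namely Theorems 4.2, 4.5 and 4.6 there. In that paper solutions are built by a Yosida regularisation and a Galerkin scheme, with two passages to the limit. Separation is obtained by the De Giorgi iteration of \cite{GalP}. Convergence follows the route of \cite{AW,GGPS}: one separates the $\omega$-limit set and then the orbit from the pure phases, modifies the potential, and checks the Fredholm hypotheses of an abstract {\L}ojasiewicz--Simon theorem \cite{Chill}. For the scalar equation, a later argument \cite{GP} dispenses with regularisation in time and allows variable mobilities, which we do not consider. It still separates the $\omega$-limit set and uses a De Giorgi iteration.

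We replace these steps by the following three.
\begin{itemize}
\item The subdifferential of $\cE$ is computed by inserting three explicit competitors into a stationary variational inequality (Lemma \ref{elliptic}). The system is then a gradient flow in a Hilbert space, and one differential inequality gives both uniqueness and regularisation.
\item If a concentration is small at a point, then it is small on a disc. Integrating $|\psi'|^r$ over this disc gives strict separation.
\item A quadratic term of finite rank makes $\cE$ strongly convex on its whole domain (Lemma \ref{garding}). Hence any state near an equilibrium in the weak norm of the flow, whether separated or not, can be compared with a member of a finite-dimensional analytic family (Lemma \ref{Loja}). To prove convergence we thus need separation for one equilibrium only.
\end{itemize}
Besides standard Sobolev and linear elliptic theory, we use only the three classical theorems of Subsection \ref{tools}. No result on Cahn--Hilliard equations and no infinite-dimensional {\L}ojasiewicz inequality is quoted.

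Several ingredients are borrowed. The subdifferential approach to the scalar equation is due to \cite{KNP,AW}; the subdifferential is usually identified by regularising the potential (see, e.g., \cite{GKS}). A different way of avoiding regularisation, by a change of unknown, is given in \cite{Li}. Our first competitor is an instance of the flow interchange of \cite{MMS}, and the first two were used for a degenerate Cahn--Hilliard model in \cite{CMN}. The test function in the $L^r$ estimate is a truncation of the one in \cite{CEGP} (see also \cite{Garcke,GGPS}). Deducing positivity from H\"older continuity and an integral bound is a classical device for thin films \cite{BF}, and the choice $r=|\ln\delta|$ comes from \cite{GalP}. Lemma \ref{Loja} combines Simon's reduction \cite{Simon} with convexity in the high modes, as in \cite{Amann}. Its closest precedents are the inequalities for nonlocal energies with singular entropy in \cite{FIP,GG}, which also rely on convexity. The passage from such an inequality to convergence is standard (see \cite{CM} for subgradient flows).

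Section \ref{setting} fixes the setting and Section \ref{mainres} states the theorems, which are proved in Sections \ref{proofA}--\ref{proofC}. A well-known Sobolev inequality is proved in the Appendix for completeness.

\section{Notation and main assumptions}\label{setting}
\subsection{Function spaces}
All function spaces are over $\Gamma$, and $L^r$, $H^k$, $W^{k,r}$ denote both scalar and vector-valued spaces. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\overline f$ for the mean of $f$. Inequalities for vectors are meant componentwise. We use the embedding $H^2\hookrightarrow C^{0,1/2}$ and the inequality
\begin{equation}\label{sob}
\|f\|_{L^r}\le C\sqrt r\,\|f\|_{H^1},\qquad 2\le r<\infty .
\end{equation}
Constants $c,C>0$ may change from line to line but never depend on $r$, unless written $C(r)$.

Let $\bV=H^1(\Gamma;\R^N)$, let $\bH_0$ be the space of $T\Sigma$-valued $L^2$ functions with zero mean, and let $\bV_0=\bV\cap\bH_0$. We regard $\bV_0'$ as a subspace of $\bV'$, by composing functionals with $\veta\mapsto\bP(\veta-\overline\veta)$. Put $L^2_0=\{1,\nu_1,\nu_2,\nu_3\}^\perp\subset L^2$ and $H^k_0=H^k\cap L^2_0$. These spaces are spanned by the spherical harmonics of degree $\ell\ge2$. On such a harmonic $-\Delta=\lambda_\ell=\ell(\ell+1)/R^2$ and $B=(\lambda_\ell-2/R^2)(\kappa\lambda_\ell+\sigma)\ge\frac23\kappa\lambda_\ell^2$. Therefore
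\begin{equation}\label{B}
\langle Bv,v\rangle\ge c\|v\|_{H^2}^2\ \text{ on }H^2_0,\qquad B:H^4_0\to L^2_0\ \text{ is an isomorphism}.
\end{equation}
Since $D\nu_i=0$, the operator $D$ maps $H^2$ functions with zero mean into $L^2_0$.

We work with the compactly nested spaces $\cZ\subset\cY\subset\cH\subset\cX$ given by
\[
\cZ=(H^2\cap\bV_0)\times H^4_0,\qquad\cY=\bV_0\times H^2_0,\qquad\cH=\bH_0\times L^2_0,\qquad\cX=\bV_0'\times L^2_0 .
\]
Fix $\al\in(0,1)^N$ with $\sum_i\alpha_i=1$. The admissible concentrations and the phase space are
\[
\mathcal C=\{\vphi\in\al+\bV_0:\ \vphi\ge0\text{ a.e.}\},\qquad\Va=\mathcal C\times H^2_0 .
\]
Elements of $\mathcal C$ satisfy $0\le\vphi\le1$, and differences of elements of $\Va$ lie in $\cY$.

\subsection{Constitutive assumptions}
The matrix $\bL$ is symmetric, its rows sum to zero, and
\begin{itemize}
\item[(\textbf{M0})] $\bL\veta\cdot\veta\ge l_0|\veta|^2$ on $T\Sigma$, for some $l_0>0$.
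\end{itemize}
Define the isomorphism $\cN:\bV_0'\to\bV_0$ by $(\bL\nabla\cN\bff,\nabla\veta)=\langle\bff,\veta\rangle$ for $\veta\in\bV_0$, and set $\|\bff\|_{-1,L}^2=\langle\bff,\cN\bff\rangle$. For $p=(p_1,p_2)\in\cX$ let
\[
\|p\|_\cX^2=\|p_1\|_{-1,L}^2+\beta\|p_2\|^2,\qquad Jp=(\cN p_1,\beta p_2).
\]
Then $(p,d)_\cX=(Jp,d)$ for all $d\in\cH$.

The entropy density belongs to $C[0,1]\cap C^2(0,1]$. The hypotheses of \cite{CEGP} are:
\begin{itemize}
\item[(\textbf{E0})] $\psi''\ge\zeta>0$ on $(0,1]$;
\item[(\textbf{E1})] $\psi'(s)\to-\infty$ as $s\to0^+$;
\item[(\textbf{E2})] $-\psi'(2\delta)\ge c|\ln\delta|^\iota$ for some $\iota>1/2$ and all small $\delta>0$;
\item[(\textbf{E3})] $\psi$ is real analytic in $(0,1)$.
\end{itemize}
We always assume (\textbf{M0}), (\textbf{E0}) and (\textbf{E1}). The other two are assumed only where stated.

\subsection{Three classical theorems}\label{tools}
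\begin{itemize}
\item[(\textbf{T1})] \emph{Gradient flows} \cite[Theorem 3.6, Proposition 3.12]{Brezis}. Let $X$ be a real Hilbert space, $K\ge0$, and $E:X\to(-\infty,\infty]$. Suppose that $\Phi=E+\frac K2\|\cdot\|_X^2$ is proper, convex and lower semicontinuous, and set $\partial E(z)=\partial\Phi(z)-Kz$. If $E(z_0)<\infty$, there is $z\in H^1_{\rm loc}([0,\infty);X)$ with $z(0)=z_0$, $-z'\in\partial E(z)$ a.e., and $E(z(t))+\int_s^t\|z'\|_X^2=E(z(s))$ for all $0\le s\le t$.
\item[(\textbf{T2})] \emph{Inverse functions} \cite[\S15]{Deimling}. An analytic map between Banach spaces has an analytic local inverse near any point where its derivative is an isomorphism.
\item[(\textbf{T3})] \emph{{\L}ojasiewicz's inequality} \cite{Loj}. If $G$ is real analytic near $0\in\R^n$, there are $\theta\in(0,\frac12]$ and $C$ such that $|G(\xi)-G(0)|^{1-\theta}\le C|\nabla G(\xi)|$ near $0$.
\end{itemize}

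\section{Main results}\label{mainres}
\begin{prob}\label{pr}
Given $(\vphi_0,u_0)\in\Va$ and $T>0$, find $(\vphi,\bw,u)$ such that
\begin{itemize}
\item[(i)] $0<\vphi<1$ and $\sum_i\varphi_i=1$ a.e., $\bw\in L^2(0,T;\bV)$, and
\begin{align*}
&\vphi\in L^\infty(0,T;\bV)\cap L^2(0,T;H^2),&&\partial_t\vphi\in L^2(0,T;\bV'),\\
&u\in L^\infty(0,T;H^2)\cap L^2(0,T;H^4),&&\partial_tu\in L^2(0,T;L^2);
\end{align*}
\item[(ii)] $\langle\partial_t\vphi,\veta\rangle+(\bL\nabla\bw,\nabla\veta)=0$ for all $\veta\in\bV$ and a.e.\ $t$, and the last two equations of \eqref{MAIN} hold a.e.;
\item[(iii)] $\vphi(0)=\vphi_0$ and $u(0)=u_0$.
\end{itemize}
\end{prob}
In \cite[Problem 4.1]{CEGP} the last two equations are written in weak form, which is equivalent by (i).

\begin{thm}\label{maina}
Let $z_0=(\vphi_0,u_0)\in\Va$. For every $T>0$, Problem \ref{pr} has exactly one solution, which is thus defined for all $t\ge0$. The state $z=(\vphi,u)$ belongs to $C([0,\infty);\bV\times H^2)$, and
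\begin{equation}\label{ident}
\cE(z(t))+\int_s^t\big(\beta\|\partial_tu\|^2+(\bL\nabla\bw,\nabla\bw)\big)=\cE(z(s)),\qquad0\le s\le t .
\end{equation}
Let $\rho(t)=\min\{t,1\}$. Then $\sqrt\rho\,\partial_tz\in L^\infty(0,\infty;\cX)\cap L^2(0,\infty;\cY)$ and, for a.e.\ $t>0$ and all $r\in[2,\infty)$,
\begin{equation}\label{weighted}
\begin{gathered}
\sqrt\rho\,\big(\|\bw\|_{H^1}+\|\vphi\|_{H^2}+\|u\|_{H^4}\big)\le C,\qquad\sqrt\rho\,\|\vphi\|_{W^{2,r}}\le C(r),\\
\sqrt\rho\,\big(\|\bw\|_{L^r}+\|\vpsi'(\vphi)\|_{L^r}\big)\le C\sqrt r ,
\end{gathered}
\end{equation}
with constants independent of $t$. Finally, there is $K>0$ such that any two solutions satisfy
\begin{equation}\label{contdep}
\|z_1(t)-z_2(t)\|_\cX\le e^{Kt}\|z_1(0)-z_2(0)\|_\cX,\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{thm}\label{mainb}
Assume also \textup{(\textbf{E2})}, and let $z_0\in\Va$ and $\tau>0$. There is $\delta\in(0,1/N)$ such that
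\begin{equation}\label{ssp}
\delta<\vphi<1-(N-1)\delta\qquad\text{on }\Gamma\times[\tau,\infty).
\end{equation}
Moreover, for all $r\in[2,\infty)$,
\begin{equation}\label{globreg}
\begin{aligned}
&\vphi\in L^\infty(\tau,\infty;W^{2,r}),&&\partial_t\vphi\in L^2(\tau,\infty;\bV),&&\bw\in L^\infty(\tau,\infty;\bV),\\
&\vpsi'(\vphi)\in L^\infty(\tau,\infty;L^r),&&u\in L^\infty(\tau,\infty;H^4),&&\partial_tu\in L^\infty(\tau,\infty;H^2).
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}\label{mainc}
Assume \textup{(\textbf{E3})}, but not necessarily \textup{(\textbf{E2})}. For every $z_0\in\Va$ there is $z_\infty=(\vphi_\infty,u_\infty)\in\Va\cap(H^2\times H^4)$ such that
\[
z(t)\to z_\infty\quad\text{in }H^{2s}\times H^{4s}\quad\text{as }t\to\infty,\qquad\text{for all }s\in(0,1).
\]
In particular, the $\omega$-limit set of $z_0$ is $\{z_\infty\}$. The limit is stationary: a.e.\ on $\Gamma$,
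\[
-b\varepsilon\Delta\vphi_\infty+\frac b\varepsilon\bP\vpsi'(\vphi_\infty)+\bg(z_\infty)=\frac b\varepsilon\overline{\bP\vpsi'(\vphi_\infty)}+\overline{\bg(z_\infty)},\qquad Bu_\infty+\kappa D\big(\vLam\cdot(\vphi_\infty-\al)\big)=0 .
\]
It satisfies $\delta<\vphi_\infty<1-(N-1)\delta$ on $\Gamma$ for some $\delta>0$.
\end{thm}

\begin{oss}
Since $t\le\max\{1,T\}\rho(t)$ on $[0,T]$, these statements contain Theorems 4.2, 4.5 and 4.6 of \cite{CEGP}. We have corrected two evident misprints there: a missing factor $\kappa$ in front of the bilaplacian in the weak formulation, and the condition $\sum_i\varphi_{0,i}=0$ in Theorem 4.5, where the sum should be $1$.
\end{oss}

\begin{oss}
The proofs use (\textbf{E0}) only through $\psi''\ge0$. They use (\textbf{E2}) only through the weaker condition $\limsup_{s\to0^+}|\psi'(s)|/\sqrt{|\ln s|}=\infty$.
\end{oss}

\section{Proof of Theorem \ref{maina}}\label{proofA}
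\paragraph{Convexity up to finite rank.}
\begin{lem}\label{garding}
There are $c_0,K>0$ and an orthogonal projection $\Pi$ of finite rank in $\cX$ such that
\[
a(d,d)+K\|\Pi d\|_\cX^2\ge c_0\|d\|_\cY^2\qquad\text{for all }d\in\cY .
\]
\end{lem}
\begin{proof}
Let $d=(\veta,v)$. By \eqref{B} and Young's inequality, $a(d,d)\ge2c_0\|d\|_\cY^2-C\|\veta\|^2$ for some $c_0>0$. Let $\Pi$ project each component onto the spherical harmonics of degree at most $n$. It commutes with $J$, so it is orthogonal in $\cX$. Splitting $\veta$ into low and high degrees gives
\[
\|\veta\|^2\le C(n)\|\Pi d\|_\cX^2+R^2n^{-2}\|\nabla\veta\|^2 .
\]
It remains to take $n$ large.
\end{proof}

Extend $\cE$ by $+\infty$ from $\Va$ to the affine space $(\al,0)+\cX$, which we identify with $\cX$ by translation. By Lemma \ref{garding}, $\cE+\frac K2\|\cdot\|_\cX^2$ is convex. It is continuous on $\Va$ for the $\cY$ topology, because $\psi\in C[0,1]$. Also, \eqref{B} and $0\le\vphi\le1$ give
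\begin{equation}\label{coerc}
\cE(z)\ge c\big(\|\vphi\|_{H^1}^2+\|u\|_{H^2}^2\big)-C .
\end{equation}
The sublevel sets of $\cE+\frac K2\|\cdot\|_\cX^2$ are thus convex, closed and bounded in $\cY$. They are weakly compact in $\cY$, hence closed in $\cX$. So (\textbf{T1}) applies to $\cE$.

For $z=(\vphi,u)\in\Va$, the inclusion $p\in\partial\cE(z)$ is equivalent to
\begin{equation}\label{VI}
a(z,y-z)+S(\vchi)-S(\vphi)\ge(p,y-z)_\cX\qquad\text{for all }y=(\vchi,v)\in\Va .
\end{equation}
Indeed, to get \eqref{VI}, write the subgradient inequality at the point $z+s(y-z)$, use the convexity of $S$, divide by $s$ and let $s\downarrow0$. Conversely, \eqref{VI} can be rewritten as
\begin{equation}\label{VI2}
\cE(y)\ge\cE(z)+(p,y-z)_\cX+\tfrac12a(y-z,y-z),
\end{equation}
and the last term is at least $-\frac K2\|y-z\|_\cX^2$. Adding two instances of \eqref{VI2} gives
\begin{equation}\label{mono}
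a(z-y,z-y)\le(p-q,z-y)_\cX\qquad\text{if }p\in\partial\cE(z),\ q\in\partial\cE(y).
\end{equation}

\paragraph{The stationary variational inequality.} The next lemma contains the analysis of the singularity.

\begin{lem}\label{elliptic}
Let $\bff\in L^2(\Gamma;T\Sigma)$ and let $\vphi\in\mathcal C$ satisfy
\begin{equation}\label{vi}
b\varepsilon(\nabla\vphi,\nabla(\vchi-\vphi))+S(\vchi)-S(\vphi)\ge(\bff,\vchi-\vphi)\qquad\text{for all }\vchi\in\mathcal C .
\end{equation}
Then $\vphi\in H^2$ with $b\varepsilon\|\Delta\vphi\|\le\|\bff\|$, and $\vphi>0$ a.e. There is a constant $\vlam\in T\Sigma$ such that
\begin{equation}\label{EL}
-b\varepsilon\Delta\vphi+\frac b\varepsilon\bP\vpsi'(\vphi)=\bff+\vlam\qquad\text{a.e.\ on }\Gamma .
\end{equation}
Moreover, $|\vlam|+\|\vpsi'(\vphi)\|_{L^r}\le C(1+\|\bff\|_{L^r})$ for all $r\in[2,\infty]$.
\end{lem}

\begin{proof}
\emph{Step 1: smoothing.} Take $\vchi=e^{h\Delta}\vphi$ with $h>0$. The heat kernel is symmetric, positive and of unit mass. Hence $\vchi\in\mathcal C$, and $S(\vchi)\le S(\vphi)$ by Jensen's inequality. Expanding in spherical harmonics, using $0\le1-e^{-h\lambda_\ell}\le h\lambda_\ell$ and then \eqref{vi}, we find
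\[
\frac{b\varepsilon}h\|\vphi-\vchi\|^2\le b\varepsilon(\nabla\vphi,\nabla(\vphi-\vchi))\le\|\bff\|\,\|\vphi-\vchi\| .
\]
So $b\varepsilon\|(\vphi-e^{h\Delta}\vphi)/h\|\le\|\bff\|$, and letting $h\downarrow0$ gives $b\varepsilon\|\Delta\vphi\|\le\|\bff\|$. In particular, $\vphi\in H^2$ is continuous.

\emph{Step 2: moving towards the mean.} Take $\vchi=\vphi+s(\al-\vphi)$ with $0<s\le1$. Then \eqref{vi} gives $(S(\vchi)-S(\vphi))/s\ge-C\|\bff\|$. By convexity, the quotients $(\psi(\chi_i)-\psi(\varphi_i))/s$ are at most $2\max|\psi|$ and decrease to $\psi'(\varphi_i)(\alpha_i-\varphi_i)$ as $s\downarrow0$, where $\psi'(0)=-\infty$. By monotone convergence,
\[
\sum_i\int_\Gamma\psi'(\varphi_i)(\varphi_i-\alpha_i)\dG\le C\|\bff\| .
\]
Now $\psi'(s)(s-\alpha_i)\ge\frac{\alpha_i}2|\psi'(s)|-C$ on $[0,1]$, because $\psi'$ is negative near $0$ and bounded elsewhere. Hence $\|\vpsi'(\vphi)\|_{L^1}\le C(1+\|\bff\|)$. In particular, the open set $U=\{\min_i\varphi_i>0\}$ has full measure.

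\emph{Step 3: variations inside $U$.} If $\veta\in C_c^\infty(U;T\Sigma)$ has zero mean, then $\vchi=\vphi+s\veta$ belongs to $\mathcal C$ for small $|s|$. By \eqref{vi}, the integrable $T\Sigma$-valued function $-b\varepsilon\Delta\vphi+\frac b\varepsilon\bP\vpsi'(\vphi)-\bff$ is orthogonal to every such $\veta$. It therefore equals a single constant $\vlam$ a.e.\ on $U$, which is \eqref{EL}. Integrating \eqref{EL} and using Step 2 gives $|\vlam|\le C(1+\|\bff\|)$.

\emph{Step 4: the $L^r$ bound.} Let $2\le r<\infty$ and $k>0$, and set
\[
\gamma_i=\psi'(\varphi_i)-\psi'(1/N),\qquad\eta_i=\operatorname{sign}(\gamma_i)\min\{|\gamma_i|,k\}^{r-1},\qquad m=\min\big\{\max_i|\gamma_i|,k\big\}.
\]
Each $\eta_i$ is a nondecreasing Lipschitz function of $\varphi_i$. Thus $\veta\in\bV\cap L^\infty$ and $(\nabla\vphi,\nabla\veta)\ge0$. Since $\sum_i\varphi_i=1$, we have $\min_i\gamma_i\le0\le\max_i\gamma_i$. Consequently,
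\[
\bP\vpsi'(\vphi)\cdot\veta=\frac1N\sum_{i<j}(\gamma_i-\gamma_j)(\eta_i-\eta_j)\ge\frac{m^r}N ,
\]
as all terms are nonnegative and the one pairing the largest and smallest $\gamma_i$ is at least $m^r$. Multiply \eqref{EL} by $\veta$ and integrate. Since $|\veta|\le\sqrt N\,m^{r-1}$, H\"older's inequality gives
\[
\|m\|_{L^r}\le\frac\varepsilon bN^{3/2}\|\bff+\vlam\|_{L^r}.
\]
Let $k\to\infty$. The case $r=\infty$ follows by then letting $r\to\infty$.
\end{proof}

\paragraph{The subdifferential.} Call $z=(\vphi,u)\in\Va$ \emph{regular} if $z\in H^2\times H^4$, $\vphi>0$ a.e.\ and $\bP\vpsi'(\vphi)\in L^2$. For regular $z$, define $\bw$ by the second equation of \eqref{MAIN} and put
\[
\cM(z)=\Big(\bw-\overline\bw,\ Bu+\kappa D\big(\vLam\cdot(\vphi-\al)\big)\Big)\in\cH .
\]
Integration by parts shows that
\begin{equation}\label{M}
(\cM(z),d)=a(z,d)+\frac b\varepsilon(\bP\vpsi'(\vphi),\veta)\qquad\text{for }d=(\veta,v)\in\cY .
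\end{equation}

\begin{lem}\label{subdiff}
We have $p\in\partial\cE(z)$ if and only if $z$ is regular and $\cM(z)=Jp$. In this case, for $2\le r<\infty$,
\begin{equation}\label{static}
\begin{gathered}
\|\bw\|_{H^1}+\|\vphi\|_{H^2}+\|u\|_{H^4}+r^{-1/2}\|\vpsi'(\vphi)\|_{L^r}\le C(1+\|p\|_\cX),\\
\|\vphi\|_{W^{2,r}}\le C(r)(1+\|p\|_\cX).
\end{gathered}
\end{equation}
If $0\in\partial\cE(z)$, then $\min_\Gamma\varphi_i>0$ for every $i$.
\end{lem}

\begin{proof}
If $z$ is regular and $\cM(z)=Jp$, then \eqref{M} and the convexity of $\psi$ give \eqref{VI}.

Conversely, assume \eqref{VI} and write $Q=1+\|p\|_\cX$. Varying only $u$, we get
\begin{equation}\label{ueq}
\langle Bu,v\rangle+\kappa(\vLam\cdot(\vphi-\al),Dv)=\beta(p_2,v)\qquad\text{for all }v\in H^2_0 .
\end{equation}
The choice $v=u$ gives $\|u\|_{H^2}\le CQ$. Varying only $\vphi$, we get \eqref{vi} with $\bff=\cN p_1-\bg(z)$, and $\|\bff\|\le CQ$. Lemma \ref{elliptic} gives $\vphi>0$ a.e., $\bw=\cN p_1+\vlam$ and $\|\vphi\|_{H^2}+\|\bw\|_{H^1}\le CQ$. Returning to \eqref{ueq} and using \eqref{B}, we find $\|u\|_{H^4}\le CQ$. So $z$ is regular and $\cM(z)=Jp$.

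Now $\|\bff\|_{H^1}\le CQ$. Lemma \ref{elliptic} and \eqref{sob} yield $\|\vpsi'(\vphi)\|_{L^r}\le C\sqrt r\,Q$, and linear elliptic regularity in \eqref{EL} gives the $W^{2,r}$ bound. If $p=0$, then $\bff=-\bg(z)\in H^2\subset L^\infty$. So $\vpsi'(\vphi)$ is bounded, and (\textbf{E1}) gives the last claim.
\end{proof}

\paragraph{Existence and energy identity.} Let $z$ be the curve given by (\textbf{T1}). By \eqref{coerc}, it is bounded in $\bV\times H^2$ and
\begin{equation}\label{diss}
\int_0^\infty\|z'\|_\cX^2\le\cE(z_0)-\inf\cE<\infty .
\end{equation}
By Lemma \ref{subdiff}, $\cM(z)=-Jz'$ for a.e.\ $t$. This is item (ii) of Problem \ref{pr}, and item (i) follows from \eqref{static} and \eqref{diss}. Moreover, $\|z'\|_\cX^2=(\bL\nabla\bw,\nabla\bw)+\beta\|\partial_tu\|^2$, so \eqref{ident} holds.

The curve $z$ is bounded in $\cY$ and continuous in $\cX$. It is therefore weakly continuous in $\cY$ and continuous in $\cH$. Thus $S(\vphi(t))$ is continuous, and by \eqref{ident} so is $a(z(t),z(t))$. Expanding the square, we see that $a(z(t)-z(s),z(t)-z(s))\to0$ as $t\to s$. Lemma \ref{garding} now gives continuity in $\cY$.

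\paragraph{Uniqueness and continuous dependence.} Consider any solution of Problem \ref{pr}. Constant test functions show that $\overline\vphi=\al$. The components of $u$ of degree $0$ and $1$ solve homogeneous linear ODEs with zero data, so they vanish. Hence, for a.e.\ $t$, the state $z(t)$ is regular and $\cM(z)=-Jz'$. By Lemma \ref{subdiff}, $-z'\in\partial\cE(z)$. By \eqref{mono} and Lemma \ref{garding}, the difference $d$ of two solutions satisfies
\begin{equation}\label{diff}
\frac12\frac{\mathrm d}{\mathrm dt}\|d\|_\cX^2+c_0\|d\|_\cY^2\le K\|d\|_\cX^2 .
\end{equation}
This gives \eqref{contdep} and uniqueness.

\paragraph{Regularisation.} Inequality \eqref{diff} also holds for $d_h(t)=(z(t+h)-z(t))/h$, $h>0$. Multiply it by $2\rho$ and integrate. Since $\int_0^\infty\|d_h\|_\cX^2\le\int_0^\infty\|z'\|_\cX^2$, we obtain
\begin{equation}\label{quot}
\rho(t)\|d_h(t)\|_\cX^2+2c_0\int_0^t\rho\|d_h\|_\cY^2\le(1+2K)\int_0^\infty\|z'\|_\cX^2\le C\qquad\text{for all }t,h>0 .
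\end{equation}
Letting $h\downarrow0$ gives $\sqrt\rho\,z'\in L^\infty(0,\infty;\cX)\cap L^2(0,\infty;\cY)$. Then \eqref{weighted} follows from \eqref{static} with $p=-z'$ and from \eqref{sob}. \qed

\section{Proof of Theorem \ref{mainb}}\label{proofB}
In this section constants may depend on $\tau$ and $z_0$, but not on $t$, $\delta$ or $h$.

\paragraph{Strict separation.} By \eqref{weighted}, for a.e.\ $t\ge\tau$,
\[
\|\vphi(t)\|_{C^{0,1/2}}\le C,\qquad\|\vpsi'(\vphi(t))\|_{L^r}\le C\sqrt r\quad\text{for all }r\in[2,\infty).
\]
Let $\delta\le e^{-2}$ be so small that $\psi'(2\delta)<0$. Suppose that $\varphi_i(x,t)\le\delta$ for one such $t$ and some $i$ and $x$. Then $\varphi_i(\cdot,t)\le2\delta$ on a geodesic disc of radius $c\delta^2$ about $x$, and on that disc $|\psi'(\varphi_i)|\ge|\psi'(2\delta)|$. Therefore
\[
|\psi'(2\delta)|\,(c\delta^4)^{1/r}\le C\sqrt r .
\]
With $r=|\ln\delta|$ we have $\delta^{4/r}=e^{-4}$, and so $|\psi'(2\delta)|\le C\sqrt{|\ln\delta|}$. By (\textbf{E2}) we can fix a small $\delta<1/N$ for which this is false. Then $\vphi(t)>\delta$ on $\Gamma$ for a.e.\ $t\ge\tau$.

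Since $\vphi$ is continuous in time with values in $\bV$, the $H^2$ bound and the inequality $\vphi(t)\ge\delta$ extend to every $t\ge\tau$. Halving $\delta$ and using $\sum_i\varphi_i=1$, we get \eqref{ssp}.

\paragraph{The bound on $\partial_tu$.} Theorem \ref{maina} contains all of \eqref{globreg} except the last assertion. Write $d_h=(\veta,v)$, and let $\bw_h$ be the corresponding difference quotient of $\bw$. The solution is separated on $[\tau/2,\infty)$, and $\psi'$ is Lipschitz on compact subsets of $(0,1]$. Hence $\|\bw_h+b\varepsilon\Delta\veta\|\le C\|d_h\|_\cY$ for a.e.\ $t\ge\tau/2$. Test the equation for $\veta$ with $\veta$, and the equation $\beta\partial_tv+Bv=-\kappa D(\vLam\cdot\veta)$ with $\partial_tv$. By (\textbf{M0}) and Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\|\veta\|^2+b\varepsilon l_0\|\Delta\veta\|^2\le C\|d_h\|_\cY^2,\qquad\frac{\mathrm d}{\mathrm dt}\langle Bv,v\rangle\le C\|\Delta\veta\|^2 .
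\]
For a small $c_1>0$, the function $Y=\|\veta\|^2+c_1\langle Bv,v\rangle$ thus satisfies $Y'\le C\|d_h\|_\cY^2$. Clearly also $Y\le C\|d_h\|_\cY^2$. Integrate $Y'$ from $s$ to $t\ge\tau$ and average over $s\in(\tau/2,\tau)$. By \eqref{quot},
\[
Y(t)\le C\int_{\tau/2}^\infty\|d_h\|_\cY^2\le C .
\]
Using \eqref{B} and letting $h\downarrow0$, we obtain $\partial_tu\in L^\infty(\tau,\infty;H^2)$. \qed

\section{Proof of Theorem \ref{mainc}}\label{proofC}
Nothing from Section \ref{proofB} is used here. In the next lemma $z$ is close to $z_\infty$ only in $\cX$, and its concentrations are allowed to touch $0$.

\begin{lem}[{\L}ojasiewicz--Simon inequality]\label{Loja}
Assume \textup{(\textbf{E3})} and let $0\in\partial\cE(z_\infty)$. There are $\theta\in(0,\frac12]$ and $r_0,C_0>0$ such that
\[
|\cE(z)-\cE(z_\infty)|^{1-\theta}\le C_0\|p\|_\cX
\]
whenever $p\in\partial\cE(z)$, $\|z-z_\infty\|_\cX<r_0$ and $|\cE(z)-\cE(z_\infty)|\le1$.
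\end{lem}

\begin{proof}
\emph{Step 1: a finite-dimensional analytic family.} By Lemma \ref{subdiff}, the components of $\vphi_\infty$ take values in a compact subinterval of $(0,1)$. By (\textbf{E3}), $\psi$ extends holomorphically to a complex neighbourhood of this interval. So composition with $\psi$ or $\psi'$ is analytic near each $\varphi_{\infty,i}$ in $C(\Gamma)$. Since $H^2\hookrightarrow C(\Gamma)$, the state $z_\infty+d$ is regular for small $d\in\cZ$, and both
\[
\cE(z_\infty+d)\in\R\qquad\text{and}\qquad F(d)=\cM(z_\infty+d)+KJ\Pi d\in\cH
\]
are analytic in $d$. Here $K$ and $\Pi$ come from Lemma \ref{garding}. We have $F(0)=0$ and, for $d=(\veta,v)\in\cZ$ and $\tilde d=(\tilde\veta,\tilde v)\in\cY$,
\[
(F'(0)d,\tilde d)=a(d,\tilde d)+K(\Pi d,\Pi\tilde d)_\cX+\frac b\varepsilon\sum_i\big(\psi''(\varphi_{\infty,i})\eta_i,\tilde\eta_i\big).
\]
The right-hand side is a bounded form on $\cY$, and it is coercive by Lemma \ref{garding}. By the Lax--Milgram lemma, $F'(0)d=f$ has a unique weak solution $d\in\cY$ for each $f\in\cH$. The first component of this equation gives $\Delta\veta\in L^2$, and then the second gives $Bv\in L^2_0$. So $d\in\cZ$, and $F'(0):\cZ\to\cH$ is an isomorphism.

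By (\textbf{T2}), $y(\xi)=z_\infty+F^{-1}(KJ\xi)$ is defined and analytic for small $\xi$ in the finite-dimensional space $\Pi\cX$. By construction,
\[
\cM(y(\xi))=Jq(\xi),\qquad\text{where }q(\xi)=K\big(\xi-\Pi(y(\xi)-z_\infty)\big).
\]
Thus $q(\xi)\in\partial\cE(y(\xi))$ by Lemma \ref{subdiff}. By \eqref{M}, the analytic function $G(\xi)=\cE(y(\xi))$ has derivative $G'(\xi)\tilde\xi=(q(\xi),y'(\xi)\tilde\xi)_\cX$. Hence (\textbf{T3}) gives $\theta\in(0,\frac12]$ and $r_0>0$ such that
\begin{equation}\label{finite}
|\cE(y(\xi))-\cE(z_\infty)|^{1-\theta}\le C\|q(\xi)\|_\cX\qquad\text{for }\|\xi\|_\cX<r_0 .
\end{equation}

\emph{Step 2: comparison by convexity.} Let $z$ and $p$ be as in the statement. Take $\xi=\Pi(z-z_\infty)$ and write $y=y(\xi)$, $q=q(\xi)$, $d=z-y$. Then $q=K\Pi d$. By Lemma \ref{garding} and \eqref{mono},
\[
c_0\|d\|_\cY^2\le a(d,d)+(q,d)_\cX\le(p,d)_\cX .
\]
Hence $\|d\|_\cY+\|q\|_\cX\le C\|p\|_\cX$. Applying \eqref{VI2} at $y$ and at $z$ gives
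\[
(q,d)_\cX+\tfrac12a(d,d)\le\cE(z)-\cE(y)\le(p,d)_\cX-\tfrac12a(d,d),
\]
so $|\cE(z)-\cE(y)|\le C\|p\|_\cX^2$. Together with \eqref{finite}, this yields
\[
|\cE(z)-\cE(z_\infty)|^{1-\theta}\le C\big(\|p\|_\cX^{2(1-\theta)}+\|p\|_\cX\big).
\]
Since $2(1-\theta)\ge1$, the claim follows if $\|p\|_\cX\le1$. If $\|p\|_\cX>1$, it holds with any $C_0\ge1$.
\end{proof}

\paragraph{Convergence.} By \eqref{diss}, there are times $t_n\to\infty$ with $-z'(t_n)\in\partial\cE(z(t_n))$ and $z'(t_n)\to0$ in $\cX$. By \eqref{weighted} and continuity, $\{z(t):t\ge1\}$ is bounded in $H^2\times H^4$. Along a subsequence, therefore, $z(t_n)\to z_\infty\in\Va$ in $\bV\times H^2$. Passing to the limit in \eqref{VI} gives $0\in\partial\cE(z_\infty)$. By Lemma \ref{subdiff}, $z_\infty$ is regular, separated from the pure phases, and solves $\cM(z_\infty)=0$. This is the stationary system in the theorem.

The function $E(t)=\cE(z(t))-\cE(z_\infty)$ satisfies $E'=-\|z'\|_\cX^2$ and $E(t_n)\to0$, so it decreases to $0$. If it vanishes at some time, then $z=z_\infty$ from that time on. Otherwise $0<E\le1$ on some half-line $[t_*,\infty)$. For a.e.\ $t\ge t_*$ with $\|z(t)-z_\infty\|_\cX<r_0$, Lemma \ref{Loja} gives
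\[
-(E^\theta)'=\theta E^{\theta-1}\|z'\|_\cX^2\ge\frac\theta{C_0}\|z'\|_\cX .
\]
Consequently, the continuous function
\[
W(t)=\|z(t)-z_\infty\|_\cX+\frac{C_0}\theta E(t)^\theta
\]
is nonincreasing on every subinterval of $[t_*,\infty)$ on which $W<r_0$. Since $W(t_n)\to0$, it follows that $W(t)\to0$ as $t\to\infty$. Thus $z(t)\to z_\infty$ in $\cX$. For $s<1$, the space $H^2\times H^4$ embeds compactly into $H^{2s}\times H^{4s}$, so the convergence holds there too. \qed

\appendix
\section{Appendix}
\subsection{Proof of inequality \eqref{sob}}
Write $f=\sum_{k\ge0}f_k$, where $f_k$ collects the spherical harmonics with $2^k\le\ell+1<2^{k+1}$. These span a rotation-invariant space of dimension at most $4^{k+1}$. The sum of the squares of an orthonormal basis of this space is therefore constant, and at most $4^{k+1}/|\Gamma|$. Hence $\|f_k\|_{L^\infty}\le C2^k\|f_k\|$, and by interpolation $\|f_k\|_{L^r}\le C2^{-2k/r}2^k\|f_k\|$. By the Cauchy--Schwarz inequality,
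\[
\|f\|_{L^r}\le C\Big(\sum_{k\ge0}2^{-4k/r}\Big)^{1/2}\Big(\sum_{k\ge0}4^k\|f_k\|^2\Big)^{1/2}\le C\sqrt r\,\|f\|_{H^1}.
\]

\end{document}
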